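\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{An Elementary Proof of Asymptotic Independence\\ in the GUE Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an $n\times n$ matrix from the Gaussian Unitary Ensemble (GUE) and
count its eigenvalues in finitely many microscopic windows, placed at
distinct points of the bulk and at the two edges. Bianchi, Debbah and Najim
proved that these counts become independent as $n\to\infty$. We derive
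their theorem from an inequality between $n\times n$ determinants and the
three-term recurrence of the Hermite polynomials. The proof uses no
Plancherel--Rotach asymptotics, no Fredholm determinants and no complex
analysis, and it treats the bulk and the edges together.

The windows may shrink at any rate, and those at the edges may be
half-lines. The joint fluctuations of the extreme eigenvalues, and those of
their ratio, follow at once.
\end{abstract}

\section{Introduction and main result}

Let $\mathbf M$ be a random $n\times n$ Hermitian matrix with density
proportional to $\exp(-\frac n2\Tr\mathbf M^2)$, that is, a GUE matrix.
Write $\lambda_1,\dots,\lambda_n$ for its unordered eigenvalues and
$\lambda_{\min},\lambda_{\max}$ for the extreme ones. We recall two
classical facts. The second is needed only for the corollaries of
Section~\ref{sec:extreme}.
\begin{itemize}
\item \cite{Meh04} The eigenvalues have joint density
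\begin{equation}\label{eq:density}
p_n(x_1,\dots,x_n)=C_n\,e^{-\frac n2\sum_k x_k^2}\prod_{j<k}(x_j-x_k)^2 .
\end{equation}
\item \cite{TW94} The variable $n^{2/3}(\lambda_{\max}-2)$ converges in
distribution to the Tracy--Widom law, whose distribution function $F^+$ is
continuous. By symmetry, the limit law of $n^{2/3}(\lambda_{\min}+2)$ has
distribution function $F^-(s)=1-F^+(-s)$.
\end{itemize}

For a Borel set $\Delta\subset\R$, put
$\cN_n(\Delta)=\#\{k:\lambda_k\in\Delta\}$, and let $\N=\{0,1,2,\dots\}$.
The first part of the following statement is the main theorem of Bianchi,
Debbah and Najim \cite{BDN10}.

\begin{theo}\label{theo:main}
Fix $p\ge2$, points $-2=\mu_1<\mu_2<\dots<\mu_p=2$ and bounded Borel sets
$\Delta_1,\dots,\Delta_p\subset\R$. Set
\begin{align*}
\text{(edge)}\qquad\Delta_{i,n}&=\mu_i+n^{-2/3}\Delta_i, && i\in\{1,p\},\\
\text{(bulk)}\qquad\Delta_{i,n}&=\mu_i+n^{-1}\Delta_i, && 1<i<p .
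\end{align*}
Then, for every $\ell=(\ell_1,\dots,\ell_p)\in\N^p$,
\begin{equation}\label{eq:main}
c_n(\ell):=\PP\bigl(\cN_n(\Delta_{i,n})=\ell_i,\ 1\le i\le p\bigr)
-\prod_{i=1}^p\PP\bigl(\cN_n(\Delta_{i,n})=\ell_i\bigr)
\xrightarrow[n\to\infty]{}0 .
\end{equation}
More generally, \eqref{eq:main} holds for any Borel sets $\Delta_{i,n}$,
bounded or not, such that:
\begin{itemize}
\item[\rm(a)] for some $\delta>0$ and all large $n$,
$\dist(\Delta_{i,n},\Delta_{j,n})\ge\delta$ whenever $i\ne j$;
\item[\rm(b)] for each $i$, the set $\Delta_{i,n}\cap[-2,2]$ lies in an
interval whose length tends to $0$.
\end{itemize}
\end{theo}

The edge and bulk windows lie within $O(n^{-2/3})$ of the distinct points
$\mu_i$, so they satisfy (a) and (b). It is therefore enough to prove the
general statement.

The closest earlier arguments are the following.
\begin{itemize}
\item \cite{BDN10} The original proof starts from the sine and Airy limits
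of the correlation kernel. It bounds iterated kernels, deduces that a
Fredholm determinant factorizes near the origin, and concludes with normal
families in one and in several complex variables.
\item \cite{Bor10,Jia11} Two special cases have shorter proofs. Bornemann
treats $\lambda_{\min}$ and $\lambda_{\max}$ through Plancherel--Rotach
expansions in trace norm; he also finds the first correction term, which we
do not. Jiang treats bulk windows by inclusion--exclusion.
\item \cite{PDL19,Buf26} For determinantal processes, the dependence between
two disjoint sets is controlled by the integral of the squared kernel over
their product. Poinas, Delyon and Lavancier deduce this from the negative
association theorem for such processes \cite{Gho15,Lyo14}. Bufetov obtains a
bound of this type for multiplicative functionals, using Hilbert--Carleman
determinants.
\item \cite{Har18,Led04} The weak limit of the squared Hermite functions is
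the arcsine law. Hardy combines the Christoffel--Darboux formula with a count
of lattice paths to find the weak limit of the squared kernel weighted by
$(x-y)^2$.
\end{itemize}

We follow the principle of the third item, but obtain the bound we need from
a few lines of linear algebra (Proposition~\ref{prop:det}). That bound does
not involve the mean number of eigenvalues in the windows. Hence nothing has
to be known about the kernel near its diagonal, which is where the sine and
Airy limits would enter. Away from the diagonal, the method of the fourth
item suffices (Proposition~\ref{prop:trace}). Beyond \eqref{eq:density}, we
use only the orthogonality and recurrence of the Hermite polynomials and
textbook facts on convergence in distribution.

Section~\ref{sec:extreme} contains the consequences for the extreme
eigenvalues. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}
from three propositions, each of which is proved in the Appendix.

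\section{Asymptotic independence of extreme eigenvalues}\label{sec:extreme}

Both corollaries below are due to \cite{BDN10}. Since
Theorem~\ref{theo:main} allows half-lines, the truncation used there is not
needed.

\subsection{Joint fluctuations}

\begin{coro}\label{coro:joint}
Let $\lambda_-$ and $\lambda_+$ be independent, with distribution functions
$F^-$ and $F^+$. Then
\[
\bigl(n^{2/3}(\lambda_{\min}+2),\ n^{2/3}(\lambda_{\max}-2)\bigr)
\xrightarrow[n\to\infty]{\mathcal D}(\lambda_-,\lambda_+).
\]
\end{coro}

\begin{proof}
For $x,y\in\R$, the sets $(-\infty,-2+xn^{-2/3}]$ and
$(2+yn^{-2/3},\infty)$ satisfy (a) and (b). By \eqref{eq:main} with
$\ell=(0,0)$ and the Tracy--Widom limits,
\[
\PP\bigl(n^{2/3}(\lambda_{\min}+2)>x,\ n^{2/3}(\lambda_{\max}-2)\le y\bigr)
\longrightarrow\bigl(1-F^-(x)\bigr)F^+(y).\qedhere
\]
\end{proof}

\subsection{Application: the ratio of the extreme eigenvalues}

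\begin{coro}
With $\lambda_\pm$ as above,
$n^{2/3}(\lambda_{\max}/\lambda_{\min}+1)$ converges in distribution to
$-\frac12(\lambda_-+\lambda_+)$.
\end{coro}

\begin{proof}
This variable equals
$[n^{2/3}(\lambda_{\min}+2)+n^{2/3}(\lambda_{\max}-2)]/\lambda_{\min}$, and
$\lambda_{\min}\to-2$ in probability. Apply Corollary~\ref{coro:joint} and
Slutsky's lemma.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

\subsection{Useful results}

\subsubsection{Hermite functions and Gram matrices}

Let $H_k(x)=e^{x^2/2}(-\frac{d}{dx})^ke^{-x^2/2}$ and, leaving the
dependence on $n$ implicit,
\[
\psi_k(x)=\Bigl(\frac n{2\pi}\Bigr)^{1/4}\,
\frac{H_k(\sqrt n\,x)}{\sqrt{k!}}\;e^{-nx^2/4},\qquad k\ge0 .
\]
These functions are orthonormal in $L^2(\R)$ and satisfy, with
$\psi_{-1}=0$,
\begin{equation}\label{eq:rec}
x\,\psi_k(x)=\sqrt{\tfrac{k+1}n}\;\psi_{k+1}(x)+\sqrt{\tfrac kn}\;\psi_{k-1}(x).
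\end{equation}
To a Borel set $\Delta$ we attach the $n\times n$ Gram matrix
\[
G_n(\Delta)=\Bigl(\int_\Delta\psi_j\psi_k\,dx\Bigr)_{0\le j,k<n}.
\]
It is positive semidefinite and additive in $\Delta$, and $G_n(\R)=I$.
Hence, in the usual order on symmetric matrices,
\begin{equation}\label{eq:order}
G_n(\Delta_i)\ge0\quad\text{and}\quad\sum_{i=1}^pG_n(\Delta_i)\le I
\qquad\text{for disjoint }\Delta_1,\dots,\Delta_p .
\end{equation}

\subsubsection{Determinantal representation}

The generating function of the counts is given by a classical formula (see
for instance \cite{TW98}).

\begin{prop}\label{prop:rep}
For disjoint Borel sets $\Delta_1,\dots,\Delta_p$ and $z\in(0,1)^p$,
\[
\E\prod_{i=1}^pz_i^{\cN_n(\Delta_i)}
=\det\Bigl(I-\sum_{i=1}^p(1-z_i)\,G_n(\Delta_i)\Bigr).
\]
\end{prop}

See Appendix~\ref{app:rep} for the proof.

\subsubsection{Two estimates}

The first estimate compares such a determinant with the product of its
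marginals. The second shows that the error is small.

\begin{prop}\label{prop:det}
If $A_1,\dots,A_p$ are real positive semidefinite matrices with
$\sum_iA_i\le I$, then
\[
0\ \le\ \prod_{i=1}^p\det(I-A_i)-\det\Bigl(I-\sum_{i=1}^pA_i\Bigr)
\ \le\ \sum_{i<j}\Tr(A_iA_j).
\]
\end{prop}

\begin{prop}\label{prop:trace}
Under {\rm(a)} and {\rm(b)},
$\Tr\bigl(G_n(\Delta_{i,n})\,G_n(\Delta_{j,n})\bigr)\to0$ for all $i\ne j$.
\end{prop}

See Appendices~\ref{app:det} and~\ref{app:trace} for the proofs.

\subsection{End of proof}

Let $n$ be large enough for the sets $\Delta_{i,n}$ to be disjoint. Fix
$z\in(0,1)^p$ and write $z^\ell=z_1^{\ell_1}\cdots z_p^{\ell_p}$. By the
definition of $c_n$,
\[
\sum_{\ell\in\N^p}c_n(\ell)\,z^\ell
=\E\prod_{i=1}^pz_i^{\cN_n(\Delta_{i,n})}
-\prod_{i=1}^p\E\,z_i^{\cN_n(\Delta_{i,n})}.
\]
Put $A_i=(1-z_i)G_n(\Delta_{i,n})$. By Proposition~\ref{prop:rep}, the
right-hand side equals $\det(I-\sum_iA_i)-\prod_i\det(I-A_i)$. By
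\eqref{eq:order}, Proposition~\ref{prop:det} applies to the $A_i$. Together
with Proposition~\ref{prop:trace}, it gives
\begin{equation}\label{eq:gen}
\Bigl|\sum_{\ell\in\N^p}c_n(\ell)\,z^\ell\Bigr|
\le\sum_{i<j}\Tr\bigl(G_n(\Delta_{i,n})\,G_n(\Delta_{j,n})\bigr)
\xrightarrow[n\to\infty]{}0 .
\end{equation}

We pass to the coefficients as in the usual continuity theorem for
generating functions. Since $|c_n(\ell)|\le1$, every subsequence has a
further subsequence along which $c_n(\ell)$ converges for all $\ell$, say to
$c(\ell)\in[-1,1]$. By dominated convergence and \eqref{eq:gen}, the power
series $\sum_\ell c(\ell)z^\ell$, which converges on $(-1,1)^p$, vanishes on
$(0,1)^p$. All its partial derivatives then vanish on $(0,1)^p$ and, by
continuity, at the origin. Thus $c=0$ whatever the subsequence, and
\eqref{eq:main} follows. \qed

\begin{remark}
For two sets, \eqref{eq:gen} can also be read off from the covariance
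inequality of \cite[Section~2]{PDL19}, once negative association is granted.
Proposition~\ref{prop:det} replaces both of these results here.
\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:rep}}\label{app:rep}

Each $\psi_j$ is $e^{-nx^2/4}$ times a polynomial of degree exactly $j$.
Row operations on the Vandermonde determinant therefore turn
\eqref{eq:density} into
$p_n=C_n'\,\bigl(\det[\psi_{j-1}(x_k)]_{1\le j,k\le n}\bigr)^2$. For a
bounded Borel function $f$, expanding the two determinants gives
Andr\'eief's identity:
\[
\E\prod_{k=1}^nf(\lambda_k)
=C_n'\sum_{\sigma,\tau\in S_n}\sgn(\sigma\tau)\prod_{k=1}^n
\int f\,\psi_{\sigma(k)-1}\psi_{\tau(k)-1}\,dx
=C_n'\,n!\,\det\Bigl(\int f\,\psi_j\psi_k\,dx\Bigr)_{0\le j,k<n}.
\]
The choice $f=1$ shows that $C_n'\,n!=1$. The choice
$f=1-\sum_i(1-z_i)\mathbf 1_{\Delta_i}$ gives the result. \qed

\subsection{Proof of Proposition \ref{prop:det}}\label{app:det}

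Consider first two matrices $A$ and $B$. Replacing them by
$(1-3\varepsilon)A+\varepsilon I$ and $(1-3\varepsilon)B+\varepsilon I$ and
letting $\varepsilon\downarrow0$, we may assume that $A>0$, $B>0$ and
$A+B<I$. The matrices
\[
X=(I-A)^{-1}A,\qquad Y=B(I-B)^{-1}
\]
are then symmetric positive definite, and
\begin{equation}\label{eq:factor}
I-A-B=(I-A)(I-B)-AB=(I-A)(I-XY)(I-B).
\end{equation}
(Operator versions of this factorization appear in \cite[Section~4]{Bor10}
and \cite[Lemma~1]{Buf26}.) Since $I-A>B$,
\[
X=(I-A)^{-1}-I<B^{-1}-I=Y^{-1}.
\]
So the eigenvalues $s_k$ of $XY$, which are those of $Y^{1/2}XY^{1/2}$, lie
in $(0,1)$. From $0\le1-\prod_k(1-s_k)\le\sum_ks_k$ we get
$0\le1-\det(I-XY)\le\Tr(XY)$. Multiply by $\alpha\beta$, where
$\alpha=\det(I-A)$ and $\beta=\det(I-B)$, and use \eqref{eq:factor}:
\[
0\le\alpha\beta-\det(I-A-B)\le\Tr\bigl((\alpha X)(\beta Y)\bigr).
\]
The eigenvalues of $I-A$ lie in $(0,1)$, so their product $\alpha$ is at
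most each of them. Diagonalizing $A$ then shows that $\alpha X\le A$, and
likewise $\beta Y\le B$. The trace of a product of two positive semidefinite
matrices is monotone in each factor, so the last trace is at most
$\Tr(AB)$. This settles the case $p=2$.

For $p>2$, put $S=A_1+\dots+A_{p-1}$. The difference to be estimated equals
\[
\det(I-A_p)\Bigl[\prod_{i<p}\det(I-A_i)-\det(I-S)\Bigr]
+\Bigl[\det(I-S)\det(I-A_p)-\det(I-S-A_p)\Bigr].
\]
Here $\det(I-A_p)\in[0,1]$. The first bracket lies between $0$ and
$\sum_{i<j<p}\Tr(A_iA_j)$ by induction. The second lies between $0$ and
$\Tr(SA_p)$ by the case $p=2$. \qed

\subsection{Proof of Proposition \ref{prop:trace}}\label{app:trace}

The argument follows \cite[Sections~1.2 and~4]{Har18}. Let
$K_n(x,y)=\sum_{k<n}\psi_k(x)\psi_k(y)$. By \eqref{eq:rec}, the sum
$(x-y)K_n(x,y)$ telescopes to the Christoffel--Darboux formula
\[
(x-y)K_n(x,y)=\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y).
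\]
Let $\nu_n$ be the probability measure with density
$\frac12(\psi_{n-1}^2+\psi_n^2)$. The definition of $G_n$, assumption (a)
and the Cauchy--Schwarz inequality in $\R^2$ give, for $i\ne j$ and large
$n$,
\[
0\le\Tr\bigl(G_n(\Delta_{i,n})\,G_n(\Delta_{j,n})\bigr)
=\int_{\Delta_{i,n}}\int_{\Delta_{j,n}}K_n(x,y)^2\,dy\,dx
\le\frac4{\delta^2}\,\nu_n(\Delta_{i,n})\,\nu_n(\Delta_{j,n}).
\]
It remains to show that $\nu_n(\Delta_{i,n})\to0$.

Fix $r\in\N$, and let $n>r$ and $k\in\{n-1,n\}$. Applying \eqref{eq:rec}
$r$ times and using orthonormality, we write $\int x^r\psi_k^2\,dx$ as a sum
over the walks from $k$ back to $k$ with $r$ steps $\pm1$. Each walk
contributes a product of $r$ factors $\sqrt{m/n}$ with $|m-n|\le r$, and
this product tends to $1$. The number of walks is the constant term of
$(e^{\mathrm i\theta}+e^{-\mathrm i\theta})^r$. Hence
\[
\int x^r\,d\nu_n\xrightarrow[n\to\infty]{}\E\,(2\cos\Theta)^r,
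\qquad\Theta\text{ uniform on }[0,\pi].
\]
Convergence of all moments to those of a bounded variable implies
convergence in distribution \cite[Section~30]{Bil95}. The distribution
function $F$ of $2\cos\Theta$ is continuous, so the distribution functions
$F_n$ of $\nu_n$ converge to it uniformly \cite[Lemma~2.11]{Van98}. By (b),
$\Delta_{i,n}\cap[-2,2]\subset[a_n,b_n]$ with $b_n-a_n\to0$. As $\nu_n$ has
no atoms,
\[
\nu_n(\Delta_{i,n})\le F_n(-2)+\bigl(1-F_n(2)\bigr)+\bigl(F_n(b_n)-F_n(a_n)\bigr).
\]
The right-hand side tends to $0$, because $F(-2)=0$, $F(2)=1$ and $F$ is
uniformly continuous. \qed

\end{document}
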